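\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,xspace,times}
\usepackage[boxruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\MEC}{\textsc{MEC}\xspace}
\newcommand{\GMEC}{\textsc{Gapless-MEC}\xspace}
\newcommand{\BMEC}{\textsc{Binary-MEC}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{An EPTAS for Gapless MEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Minimum Error Correction (\MEC), the input is an $n\times m$ matrix over
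$\{0,1,-\}$, where ``$-$'' is a wildcard. The task is to choose two binary
strings of length $m$ that minimize the total number of mismatches between each
row and the closer of the two strings. In \GMEC, no row has a wildcard between
two binary entries. This case models haplotype assembly from contiguous reads.

\GMEC is NP-hard. Garg and M\"omke [ESA'18] gave a quasi-polynomial time
approximation scheme, but the best ratio known in polynomial time has remained
logarithmic. We give a deterministic $(1+\eps)$-approximation algorithm with
running time $2^{\mathrm{poly}(1/\eps)}(nm)^{O(1)}$, that is, an efficient
polynomial time approximation scheme (EPTAS). A randomized version runs in time
$2^{\mathrm{poly}(1/\eps)}N^{1+o(1)}$, where $N$ is the number of binary
entries. A fully polynomial scheme does not exist unless
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction.}

Minimum error correction (\MEC) asks for the best way to explain a collection of
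partially known strings by two complete strings. An instance is a matrix
$M\in\{0,1,-\}^{n\times m}$ with rows $M_1,\dots,M_n$. For $\sigma\in\{0,1\}^m$,
let $\dist(M_i,\sigma)$ count the columns $j$ with $M_{i,j}\in\{0,1\}$ and
$M_{i,j}\ne\sigma_j$. We look for $\sigma,\sigma'\in\{0,1\}^m$ minimizing
\[
  \cost(\sigma,\sigma'):=\sum_{i=1}^n
  \min\{\dist(M_i,\sigma),\dist(M_i,\sigma')\},
\]
and we denote the minimum by $\Opt$. The matrix is \emph{gapless} if the binary
entries of every row occupy an interval of columns. \GMEC is the problem on
gapless matrices, and \BMEC is the further special case without any wildcards.

The problem comes from haplotype assembly. A diploid organism has two copies of
each chromosome, and a sequencing machine returns noisy fragments (reads) without
telling from which copy they stem. The rows of $M$ are the aligned reads, the
columns are the variant positions, and $\sigma,\sigma'$ are the two copies to be
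reconstructed. Contiguous reads give gapless matrices.

\BMEC is the minimization form of the hypercube 2-segmentation problem of
Kleinberg, Papadimitriou, and Raghavan~\cite{KPR04}. It is NP-hard~\cite{Fei14}
and has a polynomial time approximation scheme (PTAS)~\cite{OR02,JXL04}.
Cilibrasi et al.~\cite{CIKT07} proved that \GMEC is NP-hard and that one gap per
row already makes \MEC APX-hard. For unrestricted \MEC, Bonizzoni et
al.~\cite{BDK16} obtained a logarithmic approximation ratio and showed that every
constant ratio is unique games hard.

The work closest to ours is that of Garg and M\"omke~\cite{GM18}. They gave a
quasi-polynomial time approximation scheme (QPTAS) for \GMEC, with running time
$n^{O(\log^2 n)}$ for fixed $\eps$ and polynomially related $n$ and $m$. They
also gave a PTAS for instances in which no row interval is strictly contained in
another. To our knowledge, no polynomial time algorithm with a constant ratio was
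known for general gapless instances.

\subsection{Our results.}

We show that \GMEC has a PTAS, and that the degree of the polynomial need not
depend on the accuracy. All constants hidden in $O(\cdot)$ from here on are
absolute.

\begin{theorem}\label{thm:eptas}
There is a deterministic algorithm that, given a \GMEC instance and
$\eps\in(0,1)$, computes a solution of cost at most $(1+\eps)\Opt$ in time
$2^{O(\eps^{-27})}\cdot(nm)^{O(1)}$.
\end{theorem}

Since $\Opt$ is an integer of size at most $nm$ and the problem is NP-hard, the
dependence on $1/\eps$ cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$.
In this sense Theorem~\ref{thm:eptas} settles the approximability of \GMEC. We
have not tried to optimize the exponent $27$.

With randomization, the dependence on the input size becomes almost linear. Here
we assume that each row is given by its first column and its binary part.

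\begin{theorem}\label{thm:linear}
There is a randomized algorithm that, given a \GMEC instance with $N$ binary
entries and $\eps\in(0,1)$, runs in time $2^{O(\eps^{-27})}\cdot N^{1+o(1)}$ and
with probability at least $4/5$ computes a solution of cost at most
$(1+\eps)\Opt$.
\end{theorem}

\subsection{Overview of our approach.}

A solution labels each row with one of the two strings. Suppose that for each
column we had a short list of labelings of the rows crossing it, and that some
good solution used only listed labelings. Then a shortest path computation from
left to right would find a good solution. We construct lists that have this
property at most of the relevant columns, and we handle the other columns
recursively.

The lists are the subject of Section~\ref{sec:lists}. We group rows whose
intervals are almost equal. A group can be labeled once we know the solution at
a constant number of sampled columns, and we call this information a \emph{hint}.
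However, a column is crossed by groups of logarithmically many lengths, and
guessing a hint for each of them is too expensive. We therefore process the
groups from long to short and let a perceptron predict their labels. A hint is
needed only if the prediction is bad, and in that case the perceptron learns from
it. The mistake bound for perceptrons shows that an average column is affected by
only a constant number of hints.

The number of columns where the lists fail is a small fraction of all columns.
This is an additive guarantee, whereas $\Opt$ may be much smaller than the number
of columns. In Section~\ref{sec:eptas} we obtain a multiplicative guarantee from
two observations. First, a column where the optimal strings differ and have at
most $T$ errors reveals the labels of all but $T$ of the rows crossing it, up to
one common sign. Second, a column where the optimal strings agree costs as much
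as its number of minority entries. Hence between two consecutive columns of the
first kind, \emph{every} column with many minority entries is expensive, and the
optimum can pay for an additive error on these columns.

This leads to a dynamic program (DP) whose levels correspond to geometrically
increasing values of $T$. On each level we cut the instance at columns that are
cheap and at which the lists work. The pieces are passed to the next level. To
keep the number of DP cells small, a piece remembers exact labels only from the
preceding level. All older labels are read off two columns, which by the first
observation is accurate enough.

Finally, in Section~\ref{sec:linear} we randomly restrict the pairs of columns
that may be consecutive cuts. Each column then lies in only polylogarithmically
many pieces, which gives Theorem~\ref{thm:linear}.

\subsection{Further related work.}

For \BMEC and more general clustering problems without missing entries, Fomin et
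al.~\cite{FGL20} and Ban et al.~\cite{BBB19} gave randomized approximation
schemes with linear or almost linear running time. Karpinski and
Schudy~\cite{KS09} gave such schemes for the Gale--Berlekamp game and other dense
minimization problems. Recently, DeHaan and Lee~\cite{DL26} obtained a PTAS for
Max-2-CSP on interval graphs, and Ahmadzadeh and Alimi~\cite{AA26} an EPTAS for
Max-Cut on interval graphs. These two papers also round each interval at its own
scale and have to cope with logarithmically many scales. Their error is
proportional to the number of constraints, which is too large for \MEC.

Several of our ingredients are known. A sweep over all labelings of the rows
crossing a column is the exact algorithm of Patterson et al.~\cite{PMP15}.
Guessing a solution on a sample and taking a majority vote goes back
to~\cite{AKK99,LMW02,JXL04}. Garg and M\"omke~\cite{GM18} use dyadic length
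classes, and they also exploit that a small fraction of the rows can be
disregarded while a part of the solution is computed. Our decomposition at cheap
columns resembles the use of bottleneck edges in unsplittable flow~\cite{BSW14}.
The perceptron analysis follows Novikoff~\cite{Nov62}, and describing a labeling
by the mistakes of a learner is a standard form of sample
compression~\cite{FW95}. Our coloring of windows is a variant of the three
lattice theorem~\cite{LN19}, we save random bits by two-point
sampling~\cite{CG89}, and the construction in Section~\ref{sec:linear} is
modeled on skip lists~\cite{Pug90}. Our proofs do not rely on the results
of~\cite{GM18}.

\subsection{Preliminaries and notation.}

From now on we write $-1$ for the symbol $0$ and $0$ for the wildcard, so that
$M\in\{-1,0,1\}^{n\times m}$ and the binary entries are the nonzero ones. Let
$I_i$ be the interval of columns where row $i$ is nonzero. Row $i$ \emph{crosses}
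column $j$ if $j\in I_i$, and $R_j$ is the set of rows crossing $j$. We delete
all-zero rows and columns from the input, so $n,m\le N$, and we assume $N\ge4$.
Intervals are sets of integers, $\log$ has base two, $\sgn(0):=1$, and
$\tilde O(x)$ means $O(x)\cdot\log^{O(1)}N$. A \emph{dyadic interval} is an
interval $[u\ell,(u+1)\ell)$, where $u$ is an integer and $\ell\ge1$ is a power
of two.

A \emph{labeling} of a set of rows gives each of them a value in $\{-1,1\}$. A
\emph{pattern} is a vector $h\in\{-1,0,1\}^m$. For a set $P$ of columns, $h|_P$
is the pattern obtained by setting all entries outside $P$ to zero. For
$b\in\{-1,1\}$ let
\[
  e_i(b,h):=|\{j: b\,M_{i,j}h_j=-1\}|
  \quad\text{and}\quad e_i(h):=\min\{e_i(1,h),e_i(-1,h)\}.
\]
Directly from the definition,
\begin{equation}\label{eq:basic}
  e_i(-b,h)-e_i(b,h)=b\,\langle M_i,h\rangle,
  \qquad e_i(-b,h)+e_i(b,h)=|I_i\cap\supp h|.
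\end{equation}
Let $\mu_j$ be the smaller of the number of entries $1$ and the number of entries
$-1$ in column $j$, and set
\[
  \cost(h):=\sum_{j:\,h_j=0}\mu_j+\sum_{i}e_i(h).
\]
It suffices to minimize $\cost(h)$. Indeed, a solution
$\sigma,\sigma'\in\{-1,1\}^m$ costs at least $\cost((\sigma-\sigma')/2)$.
Conversely, given $h$, put $(\sigma_j,\sigma'_j):=(h_j,-h_j)$ if $h_j\ne0$, and
let both strings take the majority value of column $j$ otherwise. This solution
costs exactly $\cost(h)$.

We use the following standard covering argument twice.

\begin{lemma}\label{lem:cover}
Let $A,A'$ be finite sets of integers and $c\ge0$. A finite union of intervals
$I$, each with $|I\cap A|\le c\,|I\cap A'|$, contains at most $2c\,|A'|$ elements
of $A$.
\end{lemma}
\begin{proof}
Take a minimal subfamily with the same union. Among three intervals with a common
point, one is covered by the other two. So each point lies in at most two
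intervals of the subfamily, and we sum the inequality over the subfamily.
\end{proof}

If $f_1,\dots,f_s$ are distinct elements of a finite field and $a,b$ are
independent uniform elements, then $a+bf_1,\dots,a+bf_s$ are uniform and pairwise
independent~\cite{CG89}. We fix the $f_\iota$ and say that the pair $(a,b)$
\emph{generates} these $s$ elements. A field of order $2^u$ can be constructed
deterministically in time polynomial in $u$~\cite{Sho90}.

\section{Short lists of labelings.}\label{sec:lists}

In this section, $M$ stands for an arbitrary submatrix of the input. It is again
gapless. It has $p\ge1$ columns, which we number $0,\dots,p-1$, and $N'$ nonzero
entries. All-zero rows play no role and are ignored. We extend rows and patterns
by zeros to all integer positions. Our goal is the following lemma.

\begin{lemma}\label{lem:lists}
Let $0<\delta\le1/2$. There are a set of $(2p/\delta)^{O(1)}$ \emph{seeds} and a
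number $\Lambda=2^{O(\delta^{-9})}(\log 4p)^{O(\delta^{-5})}$ with the following
properties. Given a seed, we can compute in total time
$\Lambda\cdot\tilde O(N'+p)$, for every column $j$, a list $\mathcal L_j$ of at
most $\Lambda$ labelings of $R_j$. For every pattern $h$, we can associate with
each seed a labeling $x$ of all rows such that
\begin{enumerate}
\item[(a)] $\sum_i e_i(x_i,h)\le(1+\delta)\sum_i e_i(h)$ for every seed, and
\item[(b)] for a uniformly random seed, the expected number of columns
  $j\in\supp h$ with $x|_{R_j}\notin\mathcal L_j$ is at most $\delta p$.
\end{enumerate}
\end{lemma}

Note that the lists do not depend on $h$. Let $\eta$ be the largest power of
$1/2$ with $\eta\le\delta/8$, and set
\[
  s:=25600/\eta^{4},\qquad L:=1125/\eta^{5},\qquad
  \Gamma:=125\,\eta^{-2}\log(2p),\qquad k:=\lceil\Gamma/\eta\rceil .
\]
Let $Q$ be the smallest power of two with $Q\ge\max\{p,s,k\}$.

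\subsection{Groups and hints.}

\begin{definition}[Group]
For a row $i$, let $B=[u\ell,(u+1)\ell)$ be the leftmost among the longest dyadic
intervals contained in $I_i$. The \emph{window} of the row is
$[(u-2)\ell,(u+3)\ell)$. Its \emph{core} is the union of the dyadic intervals of
length $\max\{1,\eta\ell\}$ contained in $I_i$. A \emph{group} $G$ is a maximal
set of rows with the same window $W_G$ and the same core $C_G$. We write $\ell_G$
for their common value of $\ell$.
\end{definition}

A row that left its window would contain three consecutive dyadic intervals of
length $\ell$, and hence one of length $2\ell$. So every row $i\in G$ satisfies
\begin{equation}\label{eq:group}
  C_G\subseteq I_i\subseteq W_G,\qquad \ell_G\le|I_i|\le 5\ell_G,\qquad
  |I_i\setminus C_G|\le2\eta\ell_G .
\end{equation}
There are at most $\log(2p)$ values of $\ell$. For each of them a column lies in
at most five windows, and each window admits at most $(5/\eta)^2$ cores.
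Therefore every column lies in the windows of at most $\Gamma$ groups.

\begin{definition}[Sample and vote]
A \emph{key} is a pair of elements of the field of order $Q$. It generates $s$
elements, which we read as integers $z_1,\dots,z_s\in[0,Q)$. The \emph{sample} of
a group $G$ for this key is the multiset that contains, for each $\iota$, the
five positions of $W_G$ congruent to $z_\iota$ modulo $\ell_G$. Given a value
$\alpha_j\in\{-1,0,1\}$ for each sampled position $j$, the \emph{vote} gives row
$i\in G$ the label $\sgn\sum_j M_{i,j}\alpha_j$, where $j$ runs over the sample
with multiplicities.
\end{definition}

Given a pattern $h$, we call $G$ \emph{dense} if $|C_G\cap\supp h|\ge\eta\ell_G$.
A key is \emph{good} for $G$ if the vote $y$ with the values $\alpha_j=h_j$
satisfies $\sum_{i\in G}e_i(y_i,h)\le(1+\eta)\sum_{i\in G}e_i(h)$.

\begin{lemma}\label{lem:sample}
For every pattern and every dense group, at least half of all keys are good.
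\end{lemma}

The proof is a second moment calculation, which we give in
Appendix~\ref{app:sample}.

We identify the keys with the elements of the field of order $Q^2$. A \emph{seed}
is a pair of elements of this field, and it generates $k$ keys. There are
$Q^4=(2p/\delta)^{O(1)}$ seeds.

\begin{definition}[Hint]
For a fixed seed, a \emph{hint} for a group $G$ consists of one of the $k$ keys
and of values $\alpha_j\in\{-1,0,1\}$ on the sample of $G$ for that key.
\end{definition}

A group has at most $k\,3^{5s}$ possible hints, and each of them determines a
vote.

\subsection{Learning from hints.}

The \emph{color} of a group is the residue modulo $5$ of the left end of its
window. We fix an order of the groups by non-increasing $\ell_G$. A group $G'$ is
an \emph{ancestor} of $G$ if it precedes $G$, has the same color, and
$W_{G'}\cap W_G\neq\emptyset$.

In this case $W_G\subseteq W_{G'}$. To see this, note that the two left ends are
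multiples of $\ell_G$ and congruent modulo $5$. They are thus congruent modulo
$5\ell_G=|W_G|$, and $|W_{G'}|$ is a multiple of $|W_G|$.

Algorithm~\ref{alg:decode} turns hints for some of the groups into a labeling of
all rows.
\smallskip

\begin{algorithm}[H]
\caption{\label{alg:decode}\textsc{Decode}}
\KwIn{A seed, and at most one hint for each group.}
\ForEach{group $G$, in the fixed order}{
  Let $g_G$ be the sum of the vectors $v_{G'}$ over all ancestors $G'$ of $G$\;
  For $i\in G$, compute the \emph{prediction}
    $\tilde y_i:=\sgn\langle M_i,g_G\rangle$\;
  \eIf{$G$ has no hint}{
    Label $G$ by $\tilde y$ and set $v_G:=0$\;
  }{
    Label $G$ by the vote $y$ of the hint and set
      $D_G:=\{i\in G: y_i\ne\tilde y_i\}$\;
    Set $v_G:=\frac{1}{|D_G|}\sum_{i\in D_G}y_iM_i$, or $v_G:=0$ if
      $D_G=\emptyset$\;
  }
}
\end{algorithm}
\smallskip

\begin{definition}[List]
For a fixed seed and a column $j$, consider all ways to give hints to at most $L$
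groups whose windows contain $j$, and to no other group. The list $\mathcal L_j$
consists of the resulting outputs of \textsc{Decode}, restricted to $R_j$.
\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Each list has at most $\Lambda_0:=(1+\Gamma k\,3^{5s})^L
=2^{O(\delta^{-9})}(\log4p)^{O(\delta^{-5})}$ entries. The labels of a group $G$
and the vector $v_G$ depend only on the hints of $G$ and its ancestors. We
tabulate them, group by group, for each of the at most $\Lambda_0$ choices of at
most $L$ such hints. One table entry takes $O(L)$ operations on rationals of
$O(L\log N)$ bits per nonzero entry of $G$. The lists are then assembled by table
look-ups. This gives the stated running time.

Now fix a pattern $h$, let $H:=\supp h$, and fix a seed. Call a group
\emph{regular} if it is dense and one of the $k$ keys is good for it. We choose
hints while running \textsc{Decode}. Groups that are not regular get no hint.
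When we reach a regular group $G$, we consider the hint formed by its first good
key and the values of $h$. Let $y$ be its vote, let $\tilde y$ be the prediction,
and put
\[
  c_G:=\sum_{i\in G}e_i(y_i,h),\qquad
  \tilde c_G:=\sum_{i\in G}e_i(\tilde y_i,h).
\]
We give the hint to $G$ if and only if $\tilde c_G>(1+\eta)c_G$.

On regular groups, let $x$ be the output of \textsc{Decode}. For all other rows,
choose $x_i$ with $e_i(x_i,h)=e_i(h)$. A regular group has at most
$(1+\eta)c_G\le(1+\eta)^2\sum_{i\in G}e_i(h)$ errors under $x$. Since
$(1+\eta)^2\le1+\delta$, this proves~(a).

\begin{claim}
The windows of the groups with a hint have total length at most $1125\,p/\eta^4$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $G$ have a hint. Then $D_G\ne\emptyset$. By \eqref{eq:basic} and the density
of $G$,
\[
  \tilde c_G-c_G=|D_G|\,\langle v_G,h\rangle
  \quad\text{and}\quad
  \tilde c_G+c_G\ge\sum_{i\in D_G}|I_i\cap H|\ge|D_G|\,\eta\ell_G .
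\]
From $\tilde c_G>(1+\eta)c_G$ we get
$\tilde c_G-c_G\ge\frac{\eta}{3}(\tilde c_G+c_G)$. This gives the first of the
three inequalities
\[
  \langle v_G,h\rangle\ge\eta^2\ell_G/3,\qquad
  \|v_G\|^2\le5\ell_G,\qquad \langle v_G,g_G\rangle\le0 .
\]
The second holds because $v_G$ is supported on $W_G$ and has entries in $[-1,1]$.
The third holds because $y_i=-\sgn\langle M_i,g_G\rangle$ for all $i\in D_G$.

Fix a color. Let $v:=\sum_G v_G$ and $\Sigma:=\sum_G\ell_G$, where $G$ runs over
the groups of this color that have a hint. For two such groups, either one is an
ancestor of the other or their windows are disjoint. Hence
\[
  \|v\|^2=\sum_G\bigl(\|v_G\|^2+2\langle v_G,g_G\rangle\bigr)\le5\Sigma .
\]
By the Cauchy--Schwarz inequality,
$\eta^2\Sigma/3\le\langle v,h\rangle\le\sqrt{5\Sigma p}$, and so
$\Sigma\le45p/\eta^4$. The claim follows since $|W_G|=5\ell_G$ and there are five
colors.
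\end{proof}

For (b), we count three kinds of exceptional columns of $H$.
\begin{itemize}
\item Columns crossed by a row of a group that is not dense. By
  \eqref{eq:group}, such a row has $|I_i\cap H|\le3\eta|I_i|$. By
  Lemma~\ref{lem:cover} with $A=H$ and $A'=[0,p)$, there are at most $6\eta p$
  of these columns.
\item Columns in the window of a group that is dense but not regular. For a
  random seed the $k$ keys are uniform and pairwise independent. By
  Lemma~\ref{lem:sample} and Chebyshev's inequality, a dense group has no good
  key among them with probability at most $(k/4)/(k/2)^2=1/k$. The expected
  number of these columns is thus at most $p\,\Gamma/k\le\eta p$.
\item Columns in the windows of more than $L$ groups with a hint. By the claim
  there are at most $\eta p$ of them.
\end{itemize}
In expectation, at most $8\eta p\le\delta p$ columns are exceptional. Let
$j\in H$ be any other column. All rows of $R_j$ belong to regular groups, so
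$x|_{R_j}$ is the output of \textsc{Decode}. The windows of these groups and of
all their ancestors contain $j$. The output on $R_j$ therefore stays the same if
we drop the hints of all groups whose windows do not contain $j$. At most $L$
hints remain, and thus $x|_{R_j}\in\mathcal L_j$.
\end{proof}

\section{An EPTAS for general instances.}\label{sec:eptas}

We return to the whole input matrix. We assume that $1/\eps$ is an integer with
$1/\eps\ge40$, and we aim at the ratio $1+O(\eps)$. Let $\delta:=\eps^3/2$. For
each \emph{level} $t\ge0$ define
\[
  T_t:=\eps^{-2t}/m\qquad\text{and}\qquad P_t:=\{j:\mu_j\ge\eps T_t\}.
\]
Then $P_0\supseteq P_1\supseteq\cdots$, and $P_0$ consists of all columns with
$\mu_j>0$. Let $\bar t=O(\log N)$ be the first level with $\eps T_{\bar t}>n$. We
have $P_{\bar t}=\emptyset$.

\subsection{A DP over zones.}

We add dummy columns $0$ and $m+1$ that no row crosses.

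\begin{definition}[Zone]
A \emph{zone} $J=(l,r)$ is given by two columns $0\le l<r\le m+1$. As a set, it
consists of the columns strictly between them. A row is \emph{inner} for $J$ if
$I_i\subseteq J$, and \emph{outer} if it crosses $l$ or $r$. For a labeling
$\lambda$ of the outer rows and a pattern $h$, let
\[
  F_J(\lambda,h):=\sum_{j\in J:\,h_j=0}\mu_j
  +\sum_{i\text{ outer}}e_i(\lambda_i,h|_J)+\sum_{i\text{ inner}}e_i(h).
\]
\end{definition}

Since $M$ is gapless, every row that meets $J$ is either inner or outer. The
value $F_J(\lambda,h)$ depends on $h$ only through $h|_J$. If $\lambda$ and
$\lambda'$ differ in at most $q$ rows, then
\begin{equation}\label{eq:stable}
  |F_J(\lambda,h)-F_J(\lambda',h)|\le q\cdot|J\cap\supp h| .
\end{equation}

\begin{definition}[Default]
For signs $b,b'\in\{-1,1\}$, label an outer row $i$ of $J=(l,r)$ by $b\,M_{i,l}$
if it crosses $l$, and by $b'M_{i,r}$ otherwise. These at most four labelings are
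the \emph{defaults} of $J$.
\end{definition}

For a level $t<\bar t$ and a zone $J$, we apply Lemma~\ref{lem:lists} to the
submatrix formed by the inner rows of $J$ and the columns $P_t\cap J$. For
$j\in P_t\cap J$, let $\mathcal L^{t,J}_j$ be the union of the lists for column
$j$ over all seeds. Its entries label the inner rows that cross $j$. (If
$P_t\cap J=\emptyset$, no lists are needed.)

\begin{definition}[Graph of a zone]
The graph $\mathcal G(t,J)$ for $J=(l,r)$ has a source $(l,\emptyset)$, a sink
$(r,\emptyset)$, and an internal node $(j,y)$ for all $j\in P_t\cap J$ and
$y\in\mathcal L^{t,J}_j$. There is an arc $a$ from $(j,y)$ to $(j',y')$ whenever
$j<j'$ and $y,y'$ agree on their common rows. The zone of this arc is
$J_a:=(j,j')$.
\end{definition}

Each outer row of $J_a$ is either outer for $J$, or it is inner for $J$ and
labeled by $y$ or $y'$. So a labeling $\lambda$ of the outer rows of $J$,
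together with $y$ and $y'$, determines a labeling of the outer rows of $J_a$. We
denote it by $\lambda^a$. In the same way, at an internal node $(j,y)$, the
labelings $\lambda$ and $y$ give a label $\xi_i$ to each row $i\in R_j$. For a
sign $b$ we write $c_{j,y}(b):=|\{i\in R_j:\xi_iM_{i,j}b=-1\}|$, where $\lambda$
will be clear from the context.

\begin{lemma}\label{lem:path}
Consider a source--sink path in $\mathcal G(t,J)$. Let $S$ be the set of columns
of its internal nodes, and let $X$ be the set of inner rows of $J$ that cross a
column of $S$. The labelings on the path combine to one labeling $x$ of $X$. For
every $\lambda$ and every pattern $h$ with $S\subseteq\supp h$,
\[
  \sum_{(j,y)}c_{j,y}(h_j)+\sum_a F_{J_a}(\lambda^a,h)
  =F_J(\lambda,h)+\sum_{i\in X}\bigl(e_i(x_i,h)-e_i(h)\bigr),
\]
where the sums on the left run over the internal nodes and the arcs of the path.
\end{lemma}
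\begin{proof}
The nodes whose columns are crossed by a given row are consecutive on the path,
and adjacent nodes agree. Hence $x$ is well defined. The set $S$ and the zones
$J_a$ partition $J$, so the terms $\mu_j$ are the same on both sides. A row that
is outer for $J$ or lies in $X$ is outer for each $J_a$ that it meets. Its total
contribution to the left side is therefore $e_i(\lambda_i,h|_J)$ or $e_i(x_i,h)$,
respectively. Every other inner row of $J$ is inner for exactly one $J_a$ and
contributes $e_i(h)$.
\end{proof}

A \emph{DP cell} is a triple $\zeta=(t,J,\lambda)$, where $\lambda$ labels the
outer rows of $J$. Algorithm~\ref{alg:solve} computes a pattern $A(\zeta)$ for
the cell. The output of the DP is the pattern of the \emph{root cell}
$(0,(0,m+1),\emptyset)$. We compute only the cells that are reached from the
root, and we store their patterns.
\smallskip

\begin{algorithm}[H]
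\caption{\label{alg:solve}Computation of $A(t,J,\lambda)$}
If $t=\bar t$, return the zero pattern\;
\ForEach{default $d$ of $J$}{
  For each arc $a$ of $\mathcal G(t,J)$, let $A_a:=A(t+1,J_a,d^a)$ and give $a$
    the weight $F_{J_a}(\lambda^a,A_a)$\;
  Give each internal node $(j,y)$ the weight $\min\{c_{j,y}(1),c_{j,y}(-1)\}$\;
  Find a source--sink path of minimum total weight\;
}
Take the lightest of these paths, together with its default\;
Return the pattern that equals $A_a$ on $J_a$ for each arc $a$ of the path, has a
  minimizing sign at each internal node of the path, and is zero outside $J$\;
\end{algorithm}
\smallskip

The recursive calls use the default $d$, whereas their results are evaluated with
the actual labeling $\lambda$. By induction, $A(t,J,\lambda)$ is supported on
$P_t\cap J$. By Lemma~\ref{lem:path}, $F_J(\lambda,A(t,J,\lambda))$ is at most
the weight of the chosen path.

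\subparagraph{Running time.}
For $c,z\ge0$ we have $cz\le c^{3/2}+z^3$. With $c=O(\delta^{-5})$ and
$z=\log\log4m$, this bounds the number $\Lambda$ of Lemma~\ref{lem:lists} by
\begin{equation}\label{eq:Lambda}
  \Lambda\le2^{O(\delta^{-9})}\,2^{(\log\log4m)^3}
  \le2^{O(\eps^{-27})}N^{o(1)} .
\end{equation}
Hence each of the $O(\bar t m^2)$ graphs $\mathcal G(t,J)$ can be built in time
$2^{O(\eps^{-27})}N^{O(1)}$. A cell $(t+1,J_a,d^a)$ is determined by one of these
graphs, one of its arcs, and a default. It does not depend on the labeling
$\lambda$ of the calling cell. So the number of cells and the total running time
are both $2^{O(\eps^{-27})}N^{O(1)}$.

\subsection{The error within one level.}

Fix an optimal pattern $h^*$ and let $H:=\supp h^*$. We may assume
$H\subseteq P_0$, since setting $h^*_j$ to zero does not increase the cost if
$\mu_j=0$. Fix a labeling $x^*$ with $e_i(x^*_i,h^*)=e_i(h^*)$ for all rows.
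Define the cost of column $j$ by
\[
  o_j:=|\{i: x^*_iM_{i,j}h^*_j=-1\}|\ \text{ for }j\in H,\qquad
  o_j:=\mu_j\ \text{ for }j\notin H,
\]
with $o_0=o_{m+1}=0$. Then $\sum_jo_j=\Opt$. On level $t$ we compare the DP with
$h^t:=h^*|_{P_t}$.

\begin{definition}[Regret and faithful cells]
The \emph{regret} of a cell $\zeta=(t,J,\lambda)$ with $J=(l,r)$ is
\[
  \Delta(\zeta):=F_J(\lambda,A(\zeta))-F_J(\lambda,h^t).
\]
The cell is \emph{faithful} if $l,r\in H\cup\{0,m+1\}$, both $o_l$ and $o_r$ are
at most $T_t$, and $\lambda$ differs from $x^*$ in at most $3T_t$ rows.
\end{definition}

The root cell is faithful, and its regret is the cost of the output minus $\Opt$.
Cells of level $\bar t$ have regret zero.

For the rest of this subsection, fix a faithful cell $\zeta=(t,J,\lambda)$ with
$t<\bar t$. Define
\[
  H_\zeta:=H\cap P_t\cap J,\qquad
  w_\zeta:=\sum_{j\in H_\zeta}\min\{o_j,\,T_{t+1}/\eps\}.
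\]
The truncation in $w_\zeta$ will prevent us from charging an expensive column in
full on every level. Accordingly, we split $H_\zeta$ into
$V:=\{j\in H_\zeta:o_j>T_{t+1}/\eps\}$ and $K:=H_\zeta\setminus V$, and we set
$g:=h^*|_K$. Then
\begin{equation}\label{eq:w}
  |V|\le\frac{\eps w_\zeta}{T_{t+1}},\qquad
  \sum_{i\text{ inner}}e_i(g)\le\sum_{i\text{ inner}}e_i(x^*_i,g)
  \le\sum_{j\in K}o_j\le w_\zeta .
\end{equation}

\begin{definition}[Accurate labelings and safe columns]
A labeling $x$ of the inner rows of $J$ is \emph{accurate} if
$\sum_{i\text{ inner}}e_i(x_i,g)\le(1+\delta)\sum_{i\text{ inner}}e_i(g)$. Given
such a labeling, let $D$ be the set of inner rows with $x_i\ne x^*_i$. A column
$j$ is \emph{safe} if $j\in K$ and
\begin{enumerate}
\item[(i)] $o_j+|D\cap R_j|\le T_{t+1}$, and
\item[(ii)] every inner row $i$ crossing $j$ has
  $|I_i\cap V|\le\eps\,|I_i\cap K|$.
\end{enumerate}
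\end{definition}

\begin{lemma}\label{lem:safe}
Let $x$ be accurate. Then at most $7w_\zeta/T_{t+1}$ columns of $H_\zeta$ are not
safe. Moreover, if $X$ is a set of inner rows each of which crosses a safe
column, then
\[
  \sum_{i\in X}\bigl(e_i(x_i,h^t)-e_i(h^t)\bigr)\le4\eps w_\zeta .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:basic}, \eqref{eq:w}, and the accuracy of $x$,
\[
  \sum_{j\in K}|D\cap R_j|=\sum_{i\in D}|I_i\cap K|
  =\sum_{i\in D}\bigl(e_i(x_i,g)+e_i(x^*_i,g)\bigr)\le3w_\zeta .
\]
Since also $\sum_{j\in K}o_j\le w_\zeta$, at most $4w_\zeta/T_{t+1}$ columns of
$K$ violate~(i). A row that violates the inequality in~(ii) has
$|I_i\cap K|\le|I_i\cap V|/\eps$. By Lemma~\ref{lem:cover}, these rows cross at
most $2|V|/\eps\le2w_\zeta/T_{t+1}$ columns of $K$. Adding
$|V|\le w_\zeta/T_{t+1}$ gives the first statement.

Let $i\in X$. On $I_i$, the patterns $h^t$ and $g$ differ only in the columns of
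$V$. By~(ii) and \eqref{eq:basic} we have
$|I_i\cap V|\le\eps\,(e_i(x_i,g)+e_i(-x_i,g))$. Thus
\begin{align*}
  e_i(x_i,h^t)-e_i(-x_i,h^t)&\le e_i(x_i,g)-e_i(-x_i,g)+|I_i\cap V|\\
  &\le(1+\eps)\,e_i(x_i,g)-(1-\eps)\,e_i(g).
\end{align*}
The last expression is nonnegative for every inner row. It therefore also bounds
$e_i(x_i,h^t)-e_i(h^t)$ for $i\in X$, and we may sum it over all inner rows. The
sum is at most $((1+\eps)(1+\delta)-(1-\eps))\,w_\zeta\le4\eps w_\zeta$.
\end{proof}

\begin{definition}[Split]
A \emph{split} of $\zeta$ consists of an accurate labeling $x$ and a possibly
empty set $S$ of safe columns such that the source, the nodes $(j,x|_{R_j})$ for
$j\in S$, and the sink form a path in $\mathcal G(t,J)$. Let $d$ be the default
of $J=(l,r)$ with the signs $h^*_l$ and $h^*_r$, where the sign at a dummy column
is arbitrary. The \emph{children} of $\zeta$ are the cells
$\zeta_a:=(t+1,J_a,d^a)$ for the arcs $a$ of the path. A safe column outside $S$
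is \emph{skipped}.
\end{definition}

\begin{lemma}\label{lem:step}
For every split of $\zeta$, the children are faithful and
\[
  \Delta(\zeta)\le\sum_a\Delta(\zeta_a)+4\eps w_\zeta
  +\eps T_{t+1}|H_\zeta\setminus S|+10\,T_t\sum_a|P_{t+1}\cap J_a| .
\]
\end{lemma}
\begin{proof}
Every row with $d_i\ne x^*_i$ is counted in $o_l$ or in $o_r$. So $d$ differs
from $x^*$ in at most $2T_t$ rows, and from $\lambda$ in at most $5T_t$ rows. An
endpoint of $J_a$ is $l$, $r$, or a safe column. In each case it lies in
$H\cup\{0,m+1\}$ and has cost at most $T_{t+1}$. By~(i), $d^a$ differs from $x^*$
in at most $2T_t+2T_{t+1}\le3T_{t+1}$ rows. Hence $\zeta_a$ is faithful.

The labelings $\lambda^a$ and $d^a$ differ in at most $5T_t$ rows, and both
$A(\zeta_a)$ and $h^{t+1}$ are supported on $P_{t+1}$. Applying
\eqref{eq:stable} twice, we get
\begin{align*}
  F_{J_a}(\lambda^a,A(\zeta_a))
  &\le F_{J_a}(d^a,h^{t+1})+\Delta(\zeta_a)+5\,T_t|P_{t+1}\cap J_a|\\
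  &\le F_{J_a}(\lambda^a,h^{t+1})+\Delta(\zeta_a)+10\,T_t|P_{t+1}\cap J_a| .
\end{align*}
We obtain $h^{t+1}$ from $h^t$ by setting to zero entries $j$ with
$\mu_j<\eps T_{t+1}$. Each such change adds $\mu_j$ and increases none of the row
errors. Therefore
\[
  F_{J_a}(\lambda^a,h^{t+1})\le F_{J_a}(\lambda^a,h^t)
  +\eps T_{t+1}|H_\zeta\cap J_a| ,
\]
and the sets $H_\zeta\cap J_a$ partition $H_\zeta\setminus S$.

The value $F_J(\lambda,A(\zeta))$ is at most the weight of the path of the split
for the default $d$. We bound the weights of its arcs as above and the weight of
each internal node $(j,y)$ by $c_{j,y}(h^t_j)$. The lemma follows because, by
Lemmas~\ref{lem:path} and~\ref{lem:safe},
\[
  \sum_{(j,y)}c_{j,y}(h^t_j)+\sum_aF_{J_a}(\lambda^a,h^t)
  \le F_J(\lambda,h^t)+4\eps w_\zeta .\qedhere
\]
\end{proof}

\subsection{Summing over the levels.}

Starting at the root cell, choose a split, then choose a split of each child, and
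continue down to level $\bar t$. We call the result a \emph{split tree}. It is
used only in the analysis. All its cells are faithful, and the zones on one level
are pairwise disjoint. Let $Z_t$ be the union of the zones on level $t$, and let
$f_t$ be the number of columns skipped on level $t$.

In view of Section~\ref{sec:linear}, the next lemma allows the graphs and the
split tree to be random. For Theorem~\ref{thm:eptas} the expectations can be
ignored.

\begin{lemma}\label{lem:sum}
Suppose there is a split tree with $\E[f_t]\le\eps^3\,\E[|P_t\cap Z_t|]$ for all
$t<\bar t$. Then the output $A$ of the DP satisfies
$\E[\cost(A)]\le(1+156\eps)\Opt+4\eps$.
\end{lemma}
\begin{proof}
With $P_{-1}:=P_0$, define for $0\le t\le\bar t$
\[
  u_t:=T_t\,|H\cap P_{t-1}\cap Z_t|,\qquad v_t:=T_t\,|P_t\setminus H|,\qquad
  w_t:=\sum_{j\in H\cap P_t\cap Z_t}\min\{o_j,T_t/\eps^3\}.
\]
Let $u,v,w$ be the expectations of the sums of these quantities over all levels.
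Note that $w_t$ is the sum of $w_\zeta$, and $u_{t+1}$ is the sum of
$T_{t+1}|H_\zeta\setminus S|$, over the cells $\zeta$ on level $t$ of the tree.
Note also that
\begin{equation}\label{eq:PZ}
  T_t\,|P_t\cap Z_t|\le u_t+v_t .
\end{equation}

We first bound $v$. A column $j\notin H$ has $\mu_j=o_j$. It contributes $T_t$
only on levels with $T_t\le o_j/\eps$, and these values form a geometric series.
Thus
\begin{equation}\label{eq:v}
  v\le2\,\Opt/\eps .
\end{equation}

Next we bound $w$. The terms of $w_t$ with $o_j\le\eps T_t$ add up to at most
$\eps u_t$. For a fixed column $j$, the remaining terms belong to levels with
$T_t<o_j/\eps$. The two highest levels with this property contribute at most
$o_j$ each. All lower ones have $T_t/\eps^3<o_j$, and together they contribute at
most $2o_j$. Thus
\begin{equation}\label{eq:wsum}
  w\le4\,\Opt+\eps u .
\end{equation}

Finally we bound $u$. We have $u_0\le T_0m=1$. Each column of
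$H_\zeta\setminus S$ is not safe or is skipped, so
$u_{t+1}\le7w_t+T_{t+1}f_t$ by Lemma~\ref{lem:safe}. By the assumption and
\eqref{eq:PZ}, $\E[T_{t+1}f_t]\le\eps\,\E[u_t+v_t]$. Summing over $t$ and using
\eqref{eq:v} and \eqref{eq:wsum} gives
\[
  u\le1+7w+\eps(u+v)\le1+30\,\Opt+8\eps u ,
\]
and hence $u\le2+60\,\Opt$.

Now add up Lemma~\ref{lem:step} over all cells of the tree on levels $t<\bar t$.
The regrets telescope, and
$T_t|P_{t+1}\cap Z_{t+1}|\le\eps^2(u_{t+1}+v_{t+1})$ by \eqref{eq:PZ}. We obtain
\begin{align*}
  \E[\cost(A)]-\Opt&\le4\eps w+\eps u+10\eps^2(u+v)\\
  &\le36\eps\,\Opt+\eps(1+14\eps)\,u\;\le\;156\eps\,\Opt+4\eps .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
We construct a split of a given faithful cell $(t,J,\lambda)$. If
$P_t\cap J=\emptyset$, we take any labeling and $S=\emptyset$. Otherwise we apply
Lemma~\ref{lem:lists} to the pattern $g$, which is supported on $P_t\cap J$. For
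some seed, it gives an accurate labeling $x$ with
$x|_{R_j}\in\mathcal L^{t,J}_j$ for all but at most $\delta|P_t\cap J|$ columns
$j\in K$. Let $S$ be the set of all safe columns with
$x|_{R_j}\in\mathcal L^{t,J}_j$. Restrictions of the same labeling agree with each
other, so $(x,S)$ is a split.

The resulting split tree has $f_t\le\delta|P_t\cap Z_t|$. By
Lemma~\ref{lem:sum}, the output costs at most $(1+156\eps)\Opt+4\eps$. If
$\Opt\ge1$, this is at most $(1+160\eps)\Opt$. If $\Opt=0$, the cost is an
integer smaller than one and hence zero. Dividing $\eps$ by a constant completes
the proof.
\end{proof}

\section{Almost linear running time.}\label{sec:linear}

We make two changes to the graphs $\mathcal G(t,J)$ and keep
Algorithm~\ref{alg:solve} as it is. First, for each pair $(t,J)$ we draw one
random seed when the pair is first needed, and we use only the lists of that
seed. Second, we remove most of the long arcs.

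\begin{definition}[Reach]
Let $\kappa$ be the smallest power of two with $\kappa\ge4\log(2m)/\delta$. For
each $t<\bar t$ and $j\in P_t$, the \emph{reach} $\rho_{t,j}$ is a random power
of two in $[1,m]$ with $\Pr[\rho_{t,j}\ge\ell]=\min\{1,\kappa/\ell\}$ for every
power of two $\ell\in[1,m]$. All reaches and seeds are independent.
\end{definition}

In $\mathcal G(t,J)$ with $J=(l,r)$, we keep an arc with zone $(j,j')$ only if
\begin{equation}\label{eq:reach}
  |P_t\cap(j,j')|<2\rho_{t,z}\qquad
  \text{for each }z\in\{j,j'\}\setminus\{l,r\}.
\end{equation}
The arc from the source to the sink is always kept. Lemmas~\ref{lem:path}
to~\ref{lem:sum} hold for the smaller graphs with the same proofs. The next lemma
shows that we lose few safe columns.

\begin{lemma}\label{lem:thin}
Fix $t<\bar t$, a zone $J=(l,r)$, and a set $S_0\subseteq P_t\cap J$. There is a
set $S\subseteq S_0$, determined by the reaches of level $t$, such that any two
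consecutive elements $j<j'$ of $S\cup\{l,r\}$ satisfy \eqref{eq:reach} and
$\E[|S_0\setminus S|]\le\delta|P_t\cap J|$.
\end{lemma}
\begin{proof}
Number the columns of $P_t\cap J$ by $0,\dots,p-1$. We consider the dyadic
intervals $B$ that meet $[0,p)$ and have length at most $p$. The \emph{posts} of
$B$ are the elements of $S_0\cap B$ with reach at least $|B|$. We say that $B$
\emph{discards} $j\in S_0\cap B$ unless $B$ has posts $z_1\le j\le z_2$. Let $S$
consist of the elements of $S_0$ that no interval discards.

An interval of length $\ell$ discards only the elements before its first post and
after its last post, or all elements if it has no post. In expectation these are
at most $2\ell/\kappa$. There are at most $2p/\ell$ intervals of length $\ell$
and at most $\log(2m)$ lengths. Thus
$\E[|S_0\setminus S|]\le4p\log(2m)/\kappa\le\delta p$.

We claim that the last element $j$ of a nonempty set $S\cap B$ is a post of $B$.
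Since $B$ does not discard $j$, it has a first post $z\ge j$. It suffices to show
$z\in S$, which forces $z=j$. Let $B'$ be one of our intervals with $z\in B'$. If
$|B'|\le|B|$, then $z$ is a post of $B'$. Otherwise $B\subset B'$, and $B'$ has
posts $z_1\le j\le z_2$. We have $z_2\ge z$, since otherwise $z_2$ would be a
post of $B$ in $[j,z)$. In both cases $B'$ does not discard $z$, and the claim
follows.

Now let $j\in S$, let $j'$ be its successor in $S\cup\{r\}$, and let $q$ be the
number of columns of $P_t$ strictly between them. If $q=0$, then
$q<2\rho_{t,j}$. Otherwise let $\ell$ be the largest power of two with
$\ell\le q$. Then $j$ is the last element of $S$ in its dyadic interval of length
$\ell$, and so $\rho_{t,j}\ge\ell>q/2$. The argument for the predecessor of $j$
is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We begin with the quality of the solution and build a split tree level by level.
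For a faithful cell $(t,J,\lambda)$, let $x$ be the labeling that
Lemma~\ref{lem:lists} associates with the pattern $g$ and the seed of $(t,J)$.
Let $S_0$ be the set of safe columns $j$ for which $x|_{R_j}$ is listed, and let
$S$ be given by Lemma~\ref{lem:thin}. Then $(x,S)$ is a split. (As before, the
case $P_t\cap J=\emptyset$ is trivial.)

The cells on level $t$ of this tree depend only on the seeds and reaches of
levels less than $t$, and the sets $S_0$ do not depend on the reaches of level
$t$. Conditioned on the levels less than $t$, Lemmas~\ref{lem:lists}(b)
and~\ref{lem:thin} therefore bound the expectation of $f_t$ by
$2\delta|P_t\cap Z_t|=\eps^3|P_t\cap Z_t|$. So Lemma~\ref{lem:sum} applies. We
use Markov's inequality for the nonnegative integer $\cost(A)-\Opt$. If
$\Opt\ge1$, it exceeds $1600\eps\,\Opt$ with probability at most $1/10$. If
$\Opt=0$, it is positive with probability at most $4\eps\le1/10$.

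We turn to the running time. A \emph{cut} is one of the $m+1$ positions between
two adjacent columns, including the dummy columns. A zone $(l,r)$ \emph{spans}
the cuts between $l$ and $r$. A pair $(t,j)$ with $j\in P_t$ \emph{sees} a cut if
the number $q$ of columns of $P_t$ strictly between $j$ and the cut is less than
$2\rho_{t,j}$. This has probability at most $2\kappa/(q+1)$. The number of pairs
that see a fixed cut is thus a sum of independent indicators with mean at most
$\nu:=4\kappa\bar t(1+\ln m)$. By the Chernoff bound~\cite[Theorem~4.4]{MU05},
such a sum is at least $6\nu$ with probability at most $2^{-6\nu}$. So with
probability at least $9/10$, every cut is seen by fewer than $6\nu$ pairs. We
test this at the start in time $\tilde O(\nu m)$, and we return an arbitrary
solution if the test fails.

Call a zone \emph{visible} if for each of its endpoints $j\notin\{0,m+1\}$ there
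is a level $t$ such that $(t,j)$ sees all cuts spanned by the zone. The root zone
is visible. If $J$ is visible and $j<j'$ are columns of nodes of
$\mathcal G(t,J)$ that satisfy \eqref{eq:reach}, then $(j,j')$ is visible. Hence
the DP considers only visible zones. Each cut is spanned by $O(\nu^2)$ visible
zones. Let $\|J\|$ be $r-l$ plus the number of nonzero entries in the columns
$l,\dots,r$. Each of these columns is adjacent to a cut spanned by $J$, so the
sum of $\|J\|$ over all visible zones is $O(\nu^2N)$.

A cell with zone $J$ is specified by its level, the zone of a calling cell, a
default, and two list entries. The calling zone spans all cuts of $J$. So there
are $O(\bar t\nu^2\Lambda^2)$ cells with zone $J$. Consider one of them. We find
all pairs $j<j'$ that satisfy \eqref{eq:reach} by scanning $P_t\cap J$ from $l$,
and from each $j\in P_t\cap J$ as far as its reach permits. Each pair gives at
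most $\Lambda^2$ candidate arcs, and each candidate is tested and weighted in
time $\tilde O(\|(j,j')\|)$. The values $\|(j,j')\|$ add up to $O(\nu^2\|J\|)$.
Including the lists, the node weights, and the shortest paths, the cell takes
time $(\nu\Lambda)^{O(1)}\tilde O(\|J\|)$ apart from recursive calls. The total
time is therefore $(\nu\Lambda)^{O(1)}\tilde O(N)$, which is
$2^{O(\eps^{-27})}N^{1+o(1)}$ by \eqref{eq:Lambda}.

The algorithm fails with probability at most $1/10+1/10$. Dividing $\eps$ by a
constant completes the proof.
\end{proof}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

\begin{proof}
Fix a pattern $h$ and a dense group $G$, write $\ell:=\ell_G$, and draw a key
uniformly at random. Since $\ell$ divides $Q$, the residues of $z_1,\dots,z_s$
modulo $\ell$ are uniform and pairwise independent. For a function
$f\colon W_G\to\{-1,0,1\}$, let $\hat f$ be the sum of $f$ over the sample. Each
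$z_\iota$ contributes five terms, and the square of their sum is at most five
times the sum of their squares. Therefore
\begin{equation}\label{eq:moments}
  \E[\hat f]=\frac s\ell\sum_{j\in W_G}f(j),\qquad
  \Var[\hat f]\le\frac{5s}{\ell}\,|\supp f| .
\end{equation}

Let $Z$ be the number of sample points in $C_G\cap\supp h$, and let $\mathcal E$
be the event $Z\ge\eta s/2$. Since $G$ is dense, $\E[Z]\ge\eta s$, and
$\Var[Z]\le5\,\E[Z]$ by \eqref{eq:moments}. By Chebyshev's inequality,
$\mathcal E$ fails with probability at most $20/(\eta s)\le1/4$.

Consider a row $i\in G$ and a label $x_i$ with $e_i(x_i,h)=e_i(h)$. Put
$b_i:=e_i(x_i,h)$ and $a_i:=e_i(-x_i,h)$, so that $0\le a_i-b_i\le5\ell$. Let
$X_i$ and $Y_i$ count the sample points $j$ with $x_iM_{i,j}h_j=1$ and with
$x_iM_{i,j}h_j=-1$, respectively. The vote can differ from $x_i$ only if
$Y_i\ge X_i$, and then the row has $a_i-b_i$ additional errors. We show that
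\begin{equation}\label{eq:excess}
  (a_i-b_i)\cdot\Pr[\mathcal E\text{ and }Y_i\ge X_i]\le\eta b_i/4 .
\end{equation}

\subparagraph{Case 1:} $b_i\le\eta\ell/8$.
Since $C_G\subseteq I_i$, we have $X_i+Y_i\ge Z$. So the event in
\eqref{eq:excess} implies $Y_i\ge\eta s/4$. By \eqref{eq:moments},
$\E[Y_i]\le\eta s/8$ and $\Var[Y_i]\le5sb_i/\ell$. By Chebyshev's inequality, the
left side of \eqref{eq:excess} is at most
\[
  5\ell\cdot\frac{5sb_i/\ell}{(\eta s/8)^2}=\frac{1600\,b_i}{\eta^2s}
  =\frac{\eta^2b_i}{16}\le\frac{\eta b_i}{4}.
\]

\subparagraph{Case 2:} $b_i>\eta\ell/8$.
By \eqref{eq:moments}, the variable $U:=X_i-Y_i$ has mean $s(a_i-b_i)/\ell\ge0$
and variance at most $25s$. Hence
$\E[U]\cdot\Pr[U\le0]\le\E\bigl[|U-\E[U]|\bigr]\le5\sqrt s$. The left side of
\eqref{eq:excess} is thus at most $5\ell/\sqrt s=\eta^2\ell/32<\eta b_i/4$.

\medskip
Let $\Phi$ be the total number of additional errors of the vote on $G$ if
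$\mathcal E$ occurs, and let $\Phi:=0$ otherwise. By \eqref{eq:excess},
$\E[\Phi]\le\frac\eta4\sum_{i\in G}b_i$. By Markov's inequality,
$\Phi>\eta\sum_{i\in G}b_i$ has probability at most $1/4$. (If the sum is zero,
then $\Phi=0$ for every key.) So with probability at least $1/2$, the event
$\mathcal E$ occurs and $\Phi\le\eta\sum_{i\in G}e_i(h)$. In that case the key is
good.
\end{proof}

\end{document}
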